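\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf The Surface of Each Bubble in a High-Dimensional Optimal Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the geometry of area-minimizing soap bubble clusters in $\R^n$ for large $n$, with no restriction on the number of bubbles or on their volumes. For all but a negligible part of the bubbles we determine, to leading order, both the perimeter of the bubble and the area of the part of its boundary that faces the exterior. For $N$ equal bubbles the answer changes at $N=2^{n/2}$. Below this threshold a typical bubble is almost entirely exposed. Above it, a typical bubble exposes the fraction $(N^{2/n}-1)^{-1/2}+o(1)$ of its surface. If $N$ is above the threshold and at most exponential in $n$, then almost no bubble is interior, and the outer surface of the cluster has $\sqrt2+o(1)$ times the area of the sphere enclosing the same total volume. The conclusions extend to almost minimizers.
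\end{abstract}

\section{Introduction}

The soap bubble problem asks for the least-area way to enclose and separate $N$ given volumes in $\R^n$. Minimizers exist by a theorem of Almgren \cite{Al}, and describing them is a long-standing problem; see \cite{SM}. Most of the progress concerns the range $N\le n+1$, where Sullivan proposed an explicit candidate, the standard bubble. We refer to Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR} for the double bubble, to Milman and Neeman \cite{MN2,MN3} for up to five bubbles, and to the recent preprints \cite{P1,P2} for the general case of Sullivan's conjecture. When $N$ is much larger than $n$ there is not even a plausible candidate, as Milman points out in his survey \cite[\S3]{Mi}.

For many bubbles it is natural to ask what a \emph{typical} bubble of a minimizer looks like. In the plane and for equal areas, the honeycomb theorem of Hales \cite{Ha} gives access to this question. See Heppes and Morgan \cite{HM}, and Caroccia, DeMason and Maggi \cite{CDM}, who show that most chambers of a low-energy cluster are nearly hexagonal. In high dimensions, the work that we know of concerns periodic tilings. Kindler, O'Donnell, Rao and Wigderson \cite{KORW} constructed $\mathbb Z^n$-tiles whose area is within a constant factor of that of a ball. Closest to the present paper, Novaga and Song \cite{NS} proved that the least area of a convex lattice tile is asymptotically $\sqrt2$ times that of a ball. In those problems the cells are congruent and there is no exterior. A bubble of a minimizing cluster is not known to be connected, let alone convex, and different bubbles need not resemble each other.

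Our purpose is to show that in high dimensions the area of a minimizer is nevertheless distributed in a rigid way. To leading order, and outside a negligible set of bubbles, the perimeter of a bubble and its area of contact with the exterior are explicit functions of its own volume and of the total volume. The estimate is uniform in $N$ and in the volumes.

The value of the least total area does not by itself say how that area is shared. We therefore give every bubble two weights of its own, one acting on its whole boundary and one on its exposed part. We prove a lower bound that is linear in these $2N$ weights and is asymptotically attained when they all equal one. The theorem follows by perturbing the weights. The main difficulty is that the bubbles may live on arbitrarily many length scales, and walls shared between scales must not be counted twice. We deal with this by removing one scale at a time through a resampling step.

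The analytic input is a Gaussian isoperimetric inequality for vector-valued maps, Theorem \ref{gauss}. Its counterpart for partitions with equal weights is the Gaussian multi-bubble inequality of Milman and Neeman \cite{MN1}. Heat flow proofs of multi-bubble inequalities appear in \cite{P3,P4}, and \cite{P4} works with the Wasserstein distance to the Gaussian measure. We make no claim of novelty for this ingredient, but we prove it in the form that we need. The proof follows the semigroup method of Ledoux \cite{Le} and Bakry and Ledoux \cite{BL}, and uses the Bochner argument for matrix weights of Raufi \cite{Ra} and Cordero-Erausquin \cite{CE}.

Section 2 sets up the problem and contains the main result. Comparison clusters are built in Section 3. Section 4 collects the estimates used at a single scale, and Section 5 combines them into the weighted lower bound. The main result is derived in Section 6. Two longer proofs are postponed to Section 7.

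\section{Problem Formulation}

\subsection{The model}

A \emph{cluster} $E=(E_1,\dots,E_N)$ is a finite family of disjoint sets of finite perimeter in $\R^n$, called bubbles, with volumes $v_i\in(0,\infty)$. Bubbles need not be connected. The exterior is $E_0:=\R^n\setminus\bigcup_{i\ge1}E_i$. Writing $\partial^*$ for the reduced boundary, we set
\[
A_{ij}:=\mathcal H^{n-1}(\partial^*E_i\cap\partial^*E_j)\quad(i\ne j),\qquad
\cP(E):=\sum_{0\le i<j\le N}A_{ij}.
\]
Then $\Per(E_i)=\sum_{j\ne i}A_{ij}$; see \cite[Chapter 29]{Ma}. We call $A_{i0}$ the \emph{exposed area} of $E_i$.

Let $\omega_n$ be the volume of the unit ball, and let $r(v):=(v/\omega_n)^{1/n}$. We use the notation
\[
V:=\sum_{i\ge1}v_i,\quad R:=r(V),\quad r_i:=r(v_i),\quad
S_i:=\frac{nv_i}{r_i},\quad S:=\sum_{i\ge1}S_i,\quad S_0:=\frac{nV}R .
\]
Thus $S_i$ and $S_0$ are the perimeters of balls of volumes $v_i$ and $V$. Unless otherwise stated, sums over $i$ run over $1\le i\le N$. The relevant parameters of the $i$-th bubble are
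\begin{equation}\label{tsc}
t_i:=\frac{r_i}R=\Big(\frac{v_i}V\Big)^{1/n},\qquad
s_i:=\min\Big\{t_i,\frac1{\sqrt2}\Big\},\qquad c_i:=\sqrt{1-s_i^2}.
\end{equation}
Note that $\sum_it_iS_i=S_0\le S$.

Throughout, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $N$, the volumes, the cluster, the weights and the points of $\R^n$ under consideration. Its rate may depend on parameters declared to be fixed. The letter $C$ denotes an absolute constant.

\subsection{The optimization problem}

For $v=(v_1,\dots,v_N)$, let $I_n(v)$ be the infimum of $\cP(E)$ over clusters with these volumes. Disjoint balls show that $I_n(v)\le S$.

\begin{defn}
A cluster with volumes $v$ is \emph{$\delta$-optimal} if $\cP(E)\le(1+\delta)I_n(v)$. It is \emph{optimal} if this holds with $\delta=0$.
\end{defn}

\subsection{Main result}

\begin{thm}\label{main}
There are an integer $n_0$ and a sequence $\e_n\to0$ with the following property. Let $n\ge n_0$ and $0\le\delta\le\frac12$. Then every $\delta$-optimal cluster in $\R^n$, with any number of bubbles and any volumes, satisfies
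\begin{equation}\label{mainest}
\sum_{i=1}^N\Big(\big|\Per(E_i)-\sqrt2\,c_iS_i\big|+\big|A_{i0}-\sqrt2\,s_iS_i\big|\Big)\le7\sqrt{\delta+\e_n}\;S .
\end{equation}
\end{thm}

For equal volumes we have $t_i=N^{-1/n}$, and the theorem takes the following form.

\begin{cor}\label{equal}
Let $E$ be an optimal cluster of $N$ equal bubbles in $\R^n$.

(i) If $N\le2^{n/2}$, then all but $o(N)$ of the bubbles satisfy
\[
\frac{\Per(E_i)}{S_i}=1+o(1),\qquad\frac{A_{i0}}{\Per(E_i)}=1-o(1).
\]

(ii) If $N\ge2^{n/2}$, then all but $o(N)$ of the bubbles satisfy
\[
\frac{\Per(E_i)}{S_i}=\sqrt{2-2N^{-2/n}}+o(1),\qquad
\frac{A_{i0}}{\Per(E_i)}=\frac1{\sqrt{N^{2/n}-1}}+o(1).
\]

(iii) If $2^{n/2}\le N\le b^n$ with $b$ fixed, then $\Per(E_0)=(\sqrt2+o(1))S_0$.
\end{cor}

\begin{rem}
(i) For example, in an optimal cluster of $2^n$ equal bubbles, almost every bubble has about $\sqrt{3/2}$ times the area of a ball of the same volume. It exposes a fraction close to $1/\sqrt3$ of that area.

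(ii) The result is asymptotic in the dimension, and it measures exceptional bubbles by the weights $S_i$. It does not identify the minimizers exactly, and it does not decide whether their bubbles are connected. When $N^{1/n}\to\infty$, the error in \eqref{mainest} may exceed $S_0$. We do not claim Corollary \ref{equal}(iii) in that range.
\end{rem}

\section{The Comparison Clusters}

Optimality will be used only through an upper bound for $I_n(v)$, which we establish here. Define
\[
\varphi(t):=\frac{t+\sqrt{1-t^2}}{\sqrt2}\quad\text{for }0\le t\le\frac1{\sqrt2},\qquad
\varphi(t):=1\quad\text{for }t\ge\frac1{\sqrt2}.
\]
This function is nondecreasing and $1$-Lipschitz, and $\sqrt2\,\varphi(t_i)=c_i+s_i$. We first consider a relaxed problem in which the individual volumes are only bounded from above.

\begin{lem}\label{poisson}
Let $0<w\le W$ and $t=(w/W)^{1/n}$. There is a bounded cluster of total volume $W$, all of whose bubbles have volume at most $w$, with area at most $(\varphi(t)+o(1))\,nW/r(w)$.
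\end{lem}

The proof is a random construction and is given in Section 7.1. Prescribed volumes are obtained by merging the bubbles of such clusters.

\begin{prop}\label{upper}
We have $\sqrt2\,I_n(v)\le\sum_i(c_i+s_i)S_i+o(S)$.
\end{prop}

\begin{proof}
Fix $\e\in(0,1)$. For $j\ge0$, let $\mathcal I_j:=\{i:e^{-(j+1)\e}<t_i\le e^{-j\e}\}$. For each nonempty class, let $W_j$ be its total volume and $w_j$ its least volume, and put $\Sigma_j:=\sum_{i\in\mathcal I_j}S_i$. We enclose the classes separately.

Apply Lemma \ref{poisson} with $W=(1-\frac1n)W_j$ and $w=w_j/n$, and call the resulting bubbles pieces. The corresponding value $\tau_j$ of $t$ satisfies $\tau_j\le r_i/r(W_j)$ for all $i\in\mathcal I_j$. The area is at most $(\varphi(\tau_j)+o(1))e^\e\Sigma_j$.

Go through the indices $i\in\mathcal I_j$ in turn, assigning pieces to $i$ until the next piece would make the volume exceed $v_i$. When we leave an index in this way, it has received more than $(1-\frac1n)v_i$. Hence all the pieces are used. Merging them does not increase the area.

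The missing volumes $x_iv_i$, with $0\le x_i\le1$, add up to $W_j/n$. We supply them by separate balls. Since $x^{1-1/n}\le2x+2^{1-n}$, the additional area is
\[
\sum_{i\in\mathcal I_j}x_i^{1-1/n}S_i\le\Big(\frac{2e^\e}n+2^{1-n}\Big)\Sigma_j=o(\Sigma_j).
\]

If $W_j\ge e^{-\e n}V$, then $\tau_j\le e^\e t_i$. In this case, and also when $\tau_j\le\e$, we have $\varphi(\tau_j)\le\varphi(t_i)+2\e$ for all $i\in\mathcal I_j$. In each of the remaining classes $r(W_j)\le e^{-\e}R$ and $r_i\ge\e\,r(W_j)$, so that
\[
\Sigma_j\le\frac{nW_j}{\e\,r(W_j)}\le\frac{S_0}\e\,\min\big\{e^{-\e},\e^{-1}e^{-j\e}\big\}^{n-1}.
\]
The sum over $j\ge0$ of the right side is $o(S_0)$. Therefore $I_n(v)\le\sum_i\varphi(t_i)S_i+C\e S+o(S)$, and $\e$ is arbitrary.
\end{proof}

\section{Estimates at a Single Scale}

Let $X$ be a standard Gaussian vector in $\R^n$, and put $T_\sigma h(x):=\E h(x+\sigma X)$. We shall often use the identity $\sigma\nabla T_\sigma h(x)=\E[h(x+\sigma X)X]$. The nuclear norm of a matrix $B$ is
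\[
\|B\|_*:=\max\{\langle O,B\rangle:\|O\|_{\rm op}\le1\},\qquad\text{where }\langle O,B\rangle=\tr(O^TB).
\]
It equals the sum of the singular values of $B$.

\begin{thm}\label{gauss}
Let $F:\R^n\to\R^k$ be smooth and bounded, with bounded first and second derivatives. Let $Y$ have the law of $F(x+\sigma X)$, and let $Z$ be a standard Gaussian vector in $\R^k$ defined on the same probability space. Then
\[
\E\langle Z,Y\rangle\le\sigma\,T_\sigma\big(\|\nabla F\|_*\big)(x).
\]
\end{thm}

We prove this in Section 7.2. To apply it we need to know that the smoothed bubbles are dilute, and we need a Gaussian vector that is large on rare events. The next two lemmas provide these facts.

\begin{lem}\label{dilute}
Fix $\e\in(0,1)$. Suppose that $0\le h\le1$, that $\int h\le3w$, and that $\lambda:=n\sigma/r(w)$ lies in $[\log n,n^{1/4}]$. Then the set $D:=\{T_\sigma h>e^{-(1-\e)\lambda^2/2}\}$ satisfies $\int_DT_\sigma h=o(w)$.
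\end{lem}

\begin{proof}
Markov's inequality gives $|D|\le3w\,e^{(1-\e)\lambda^2/2}$. Let $\rho:=r(3w)=(1+o(1))r(w)$, and let $U$ be uniform in the centered ball of radius $\rho$, independent of $X$. By the Riesz rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{LL},
\[
\int_DT_\sigma h\le3w\,\Prob\big(|U+\sigma X|^2\le\rho^2e^{(1-\e)\lambda^2/n}\big).
\]
The variable $\zeta:=n(|U+\sigma X|^2/\rho^2-1)$ has mean
\[
\frac{n^2\sigma^2}{\rho^2}-\frac{2n}{n+2}=(1+o(1))\lambda^2.
\]
The three terms obtained by expanding the square have variances $O(1)$, $O(\lambda^2)$ and $O(\lambda^4/n)$. The event above requires $\zeta\le(1-\e+o(1))\lambda^2$. By Chebyshev's inequality its probability is $O(\e^{-2}\lambda^{-2})$.
\end{proof}

Let $\Phi$ be the standard normal distribution function. For $0<p\le1$, let $\Theta(p)$ be the mean of the distribution function $\Phi^{1/p}$. Let $\mu(p)$ be the mean of a standard normal variable conditioned on its upper tail of probability $p$. Both functions are nonnegative and nonincreasing. The usual asymptotics of Gaussian maxima and tails give
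\begin{equation}\label{tails}
\Theta(p)\sim\mu(p)\sim\sqrt{2\log(1/p)}\qquad\text{as }p\to0.
\end{equation}

\begin{lem}\label{race}
Let $J$ be a random label in a finite set $I\cup\{*\}$, with $p_i:=\Prob(J=i)>0$ for $i\in I$. Let $\gamma_i\in(0,1]$ be such that the numbers $\pi_i:=p_i/\gamma_i$ are less than $1$ and have sum at most $1$. From $J$ and independent randomness one can generate independent standard normal variables $Z_0$ and $Z_i$, $i\in I$, such that every bounded random variable $\xi\ge0$ on the original space satisfies
\begin{align}
\E[Z_i\xi]&\ge\frac{\Theta(\pi_i)}{1-\pi_i}\Big(\E[\xi\one_{\{J=i\}}]-\pi_i\E\xi\Big),\label{race1}\\
\E[Z_0\xi]&\ge\sum_{i\in I}\mu(\gamma_i)\Big(\E[\xi\one_{\{J=i\}}]-\frac{p_i\,\E\xi}{\Prob(J=*)}\Big).\label{race2}
\end{align}
In \eqref{race2} we assume that $\Prob(J=*)>0$.
\end{lem}

\begin{proof}
We use the classical race of exponential clocks. It suffices to construct a joint law of $(Z,J)$, and then to sample $Z$ from its conditional law given $J$.

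Take independent standard normal variables $Z_0$, $Z_*$ and $Z_i$, $i\in I$. For $j\in I\cup\{*\}$, the variable $\tau_j:=-\log\Phi(Z_j)$ is standard exponential. Put
\[
y_i:=\pi_i\one_{\{\Phi(Z_0)>1-\gamma_i\}},\qquad y_*:=1-\sum_{i\in I}y_i,
\]
and let $J$ be the index that minimizes $\tau_j/y_j$. Then $\Prob(J=i\,|\,Z_0)=y_i$, so $J$ has the required law.

Given $Z_0$, the minimum is standard exponential and is independent of $J$. Given also $J=i$, the variable $Z_i$ therefore has distribution function $\Phi^{1/\pi_i}$. Given instead $J=j\ne i$, its law does not depend on $j$, by lack of memory. Since $\E[Z_i|Z_0]=0$, we obtain
\[
\E[Z_i\,|\,Z_0,J]=\frac{\Theta(\pi_i)}{1-\pi_i}\big(\one_{\{J=i\}}-y_i\big).
\]
This implies \eqref{race1}, because $y_i\le\pi_i$. Finally, $\E[Z_0|J=i]=\mu(\gamma_i)$. Hence $\E[Z_0|J=*]=-\sum_{i\in I}p_i\mu(\gamma_i)/\Prob(J=*)$, which gives \eqref{race2}.
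\end{proof}

\section{The Weighted Problem}

Let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$. Given weights $\alpha_i,\beta_i\in[\frac12,2]$, set
\[
a_0:=0,\qquad a_i:=\alpha_ie_i+\beta_ie_0,\qquad
\cP_a(E):=\sum_{0\le i<j\le N}|a_i-a_j|\,A_{ij}.
\]
When all the weights equal $1$, we have $\cP_a=\sqrt2\,\cP$. The following estimate is the central one in the paper.

\begin{thm}\label{weighted}
If $\cP(E)\le2S$, then $\cP_a(E)\ge\sum_i(\alpha_ic_i+\beta_is_i)S_i-o(S)$.
\end{thm}

\subsection{Separation of scales}

Fix $\e\in(0,\frac14)$ and an integer $K\ge1/\e$. Let $n$ be large, and put $\ell:=\log n$ and $L:=\ell^2$. We say that bubble $i$ lies in layer $j\ge0$ if $L^{-j-1}<t_i\le L^{-j}$. There is $j_0\in\{1,\dots,K\}$ such that the layers $j_0,j_0+K,j_0+2K,\dots$ contribute at most $\e S$ to $S$. We discard the indices in these layers.

The remaining layers form blocks of at most $K$ consecutive layers. Denote the corresponding sets of indices by $G_1,\dots,G_m$, from the finest to the coarsest. Some of them may be empty, and $G_m$ is the block that contains layer $0$. Let $\rho_k$ be the upper end of the range of radii of the $k$-th block. Then $\rho_m=R$, $\rho_{k+1}\ge L\rho_k$, and
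\[
L^{-K}\rho_k<r_i\le\rho_k\quad\text{for }i\in G_k,\qquad
r_i>L\rho_k\quad\text{for }i\in G_{k+1}\cup\dots\cup G_m .
\]
We smooth the $k$-th block at scale $\sigma_k:=\ell\rho_k/n$. For $i\in G_k$, put
\[
\lambda_i:=n\sigma_k/r_i\in[\ell,\ell L^K]\subset[\log n,n^{1/4}].
\]

We now define functions $f^k$ and $u_i^k$, for $i\in G_k\cup\dots\cup G_m$. With $\sigma_0:=\min_ir_i/(n\ell)$, let
\[
u_i^1:=T_{\sigma_0}\one_{E_i},\qquad f^1:=T_{\sigma_0}\sum_{i=1}^N\beta_i\one_{E_i}.
\]
Given the functions of stage $k$, set $q_k:=\sum_{i\in G_k}u_i^k$. If $k<m$, define
\begin{equation}\label{step}
\cA_kh:=(1+T_{\sigma_k}q_k)\,T_{\sigma_k}[(1-q_k)h],\qquad
u_i^{k+1}:=\cA_ku_i^k,\qquad f^{k+1}:=\cA_kf^k .
\end{equation}
Informally, $\cA_k$ samples a nearby point, and samples once more if the first point belongs to a bubble of $G_k$. It is a positive linear operator with $\cA_k1=1-(T_{\sigma_k}q_k)^2\le1$. Hence at each stage, summing over the indices present,
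\begin{equation}\label{inv}
u_i^k>0,\qquad\sum_iu_i^k\le1,\qquad\sum_i\beta_iu_i^k\le f^k\le2 .
\end{equation}

Let $F^k$ be the map with coordinates $f^k$ and $\alpha_iu_i^k$. It satisfies the hypotheses of Theorem \ref{gauss}. The distributional derivative of $\sum_ia_i\one_{E_i}$ is carried by the interfaces. On the interface between $E_i$ and $E_j$, its density is a rank-one matrix of nuclear norm $|a_i-a_j|$. Neither convolution nor deletion of coordinates increases the integral of the nuclear norm. Thus
\begin{equation}\label{start}
\int\|\nabla F^1\|_*\le\cP_a(E).
\end{equation}

For $i\in G_k$, write $u_i:=u_i^k$ and $p_i:=T_{\sigma_k}u_i$, and let
\begin{equation}\label{good}
D_i:=\big\{p_i\le e^{-(1-\e)\lambda_i^2/2}\big\}\cap\big\{T_{\sigma_k}(u_i^2)\ge(1-\e)p_i\big\}.
\end{equation}
The next lemma shows that the errors made in \eqref{step} do not accumulate, however large $m$ is.

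\begin{lem}\label{book}
If $\cP(E)\le2S$, then
\begin{equation}\label{book1}
\sum_{k=1}^m\frac n{\rho_k}\int q_k\le2S,\qquad\qquad
\sum_{k=1}^m\sum_{i\in G_k}\frac n{r_i}\Big(v_i-\int_{D_i}p_i\Big)_+=o(S).
\end{equation}
\end{lem}

\begin{proof}
With $T=T_{\sigma_j}$ we have $\cA_jh-Th=(Tq_j)\,T[(1-q_j)h]-T(q_jh)$. Therefore
\begin{equation}\label{mass}
\int\cA_jh\le\int h+\int q_j\quad\text{if }0\le h\le1,\qquad
\sum_i\|\cA_ju_i^j-Tu_i^j\|_1\le2\int q_j .
\end{equation}
Fix $k$, and consider the total integral of the functions $u_i^j$ with $i\in G_j\cup\dots\cup G_k$. In passing from stage $j<k$ to stage $j+1$, we remove $\int q_j$ from this total and add at most $\int q_j$. Hence
\[
\int q_k\le\sum_{j\le k}\sum_{i\in G_j}v_i.
\]
Since $\sum_{k\ge j}1/\rho_k\le2/\rho_j\le2/r_i$ for $i\in G_j$, the first assertion follows.

Next, let $d_i:=\|u_i-\one_{E_i}\|_1$. Averaging the bound $\|\one_{E_i}(\cdot+y)-\one_{E_i}\|_1\le\int_{\partial^*E_i}|y\cdot\nu|$, where $\nu$ is the unit normal, gives
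\[
\|T_\sigma\one_{E_i}-\one_{E_i}\|_1\le\sigma\Per(E_i).
\]
Moreover, $T_\sigma$ is a contraction of $L^1$. By induction on the stage, for $i\in G_k$,
\[
d_i\le\Per(E_i)\sum_{0\le j<k}\sigma_j+\sum_{1\le j<k}\|\cA_ju_i^j-T_{\sigma_j}u_i^j\|_1 .
\]
Here $(n/r_i)\sum_{0\le j<k}\sigma_j\le3/\ell$, and $r_i>L\rho_j$ for $1\le j<k$. Summing over the retained indices and using \eqref{mass}, we get
\begin{equation}\label{di}
\sum_i\frac{nd_i}{r_i}\le\frac3\ell\sum_i\Per(E_i)+\frac2L\sum_j\frac n{\rho_j}\int q_j\le\frac{CS}\ell .
\end{equation}

Now $\int p_i\ge v_i-d_i$, and $\int(p_i-T_{\sigma_k}(u_i^2))=\int u_i(1-u_i)\le d_i$. Thus the integral of $p_i$ over the set where the second condition in \eqref{good} fails is at most $d_i/\e$. If $d_i\le v_i$, Lemma \ref{dilute} handles the first condition, and we obtain
\[
\int_{D_i}p_i\ge v_i-(1+\e^{-1})d_i-o(v_i).
\]
This inequality is trivial if $d_i>v_i$. Together with \eqref{di} it proves the second assertion.
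\end{proof}

\subsection{The contribution of each scale}

We first estimate what is gained by removing one of the finer blocks.

\begin{lem}\label{fine}
For $k<m$,
\[
\int\|\nabla F^k\|_*\ge\int\|\nabla F^{k+1}\|_*+(1-2\e)\sum_{i\in G_k}\frac{n\alpha_i}{r_i}\int_{D_i}p_i-\frac C{\sqrt\ell}\,\frac n{\rho_k}\int q_k .
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma_k$, $T=T_\sigma$ and $Q=Tq_k$. Let $F'$ be the map $F^k$ with the coordinates in $G_k$ deleted, and put $H:=T[(1-q_k)F']$. Then $F^{k+1}=(1+Q)H$. Fix $x$, and let $I:=\{i\in G_k:x\in D_i\}$. We construct a coupling to be used in Theorem \ref{gauss}.

\emph{Step 1.} Take two independent pairs $(X_1,J_1)$ and $(X_2,J_2)$. In each pair, $X_b$ is standard Gaussian and $J_b\in G_k\cup\{*\}$ satisfies $\Prob(J_b=i|X_b)=u_i(x+\sigma X_b)$. Let $\Omega:=\{J_1=J_2=*\}$. Set $\widehat X:=X_2$ on $\Omega$, and $\widehat X:=X_1$ elsewhere. Since $\Omega$ is invariant under exchanging the two pairs, $\widehat X$ is standard Gaussian. Put $Y:=F^k(x+\sigma\widehat X)$.

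Let $J:=J_1$ if $J_1\in I$, and $J:=*$ otherwise. Generate $Z_i$, $i\in I$, by Lemma \ref{race} with all $\gamma_i=1$. The variable $Z_0$ of that lemma is not used here. For $i\in G_k\setminus I$, take $Z_i$ independent of everything else, so that $\E[Z_iY_i]=0$.

On $\{J=i\}$ we have $\widehat X=X_1$. Hence $\E[Y_i\one_{\{J=i\}}]=\alpha_iT(u_i^2)$, while $\E Y_i=\alpha_ip_i$. By \eqref{tails}, \eqref{race1} and \eqref{good},
\begin{equation}\label{gain}
\E[Z_iY_i]\ge\big((1-\e)^{3/2}-o(1)\big)\alpha_i\lambda_ip_i\ge(1-2\e)\alpha_i\lambda_ip_i,\qquad i\in I.
\end{equation}

\emph{Step 2.} For the coordinates of $F'$, take a matrix $O$ with $\|O\|_{\rm op}\le1$, and set
\[
Z':=OX_2+(\mathrm{Id}-OO^T)^{1/2}Z'',
\]
where $Z''$ is a new independent standard Gaussian vector. The variables $Z_i$ of Step 1 are independent of $X_2$. Therefore $(Z',(Z_i)_{i\in G_k})$ is standard Gaussian.

Since $X_2$ is centered and independent of $X_1$,
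\begin{align*}
\E\langle Z',F'(x+\sigma\widehat X)\rangle
&=\E\big[\one_\Omega\langle OX_2,F'(x+\sigma X_2)-F'(x+\sigma X_1)\rangle\big]\\
&=\sigma\big\langle O,(1-Q)\nabla H+H\otimes\nabla Q\big\rangle
=\sigma\big\langle O,\nabla F^{k+1}-2Q\nabla H\big\rangle .
\end{align*}
We apply Theorem \ref{gauss}, use \eqref{gain}, and maximize over $O$. This gives
\begin{equation}\label{pointwise}
\sigma T\|\nabla F^k\|_*\ge\sigma\|\nabla F^{k+1}\|_*-2Q\sigma\|\nabla H\|_*+(1-2\e)\sum_{i\in G_k}\alpha_i\lambda_ip_i\one_{D_i}.
\end{equation}

\emph{Step 3.} We claim that $\sigma\|\nabla H\|_*\le C\sqrt\ell$. The row of $\sigma\nabla H$ that comes from $f^k$ has norm at most $2$. The other rows are $\alpha_i\E[h_iX]$, where $h_i:=((1-q_k)u_i^k)(x+\sigma X)\in[0,1]$. The numbers $y_i:=\E h_i$ have sum at most $1$.

Jensen's inequality gives $\exp(z\cdot\E[h_iX]/y_i)\le e^{|z|^2/2}/y_i$ for every $z\in\R^n$. Hence
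\[
|\E[h_iX]|\le y_i\sqrt{2\log(1/y_i)}.
\]
The norms of the rows with $y_i\ge1/n$ therefore add up to at most $2\sqrt{2\ell}$. The remaining rows form a matrix of rank at most $n$ whose squared Hilbert--Schmidt norm is at most
\[
8\sum_{y_i<1/n}y_i^2\log(1/y_i)\le8\ell/n.
\]
Its nuclear norm is at most $\sqrt{8\ell}$, and the claim follows.

To finish, integrate \eqref{pointwise} in $x$ and divide by $\sigma=\ell\rho_k/n$.
\end{proof}

At the coarsest scale, the coordinate $f^m$ makes an additional contribution, which accounts for the exterior.

\begin{lem}\label{top}
If $\cP(E)\le2S$, then
\[
\int\|\nabla F^m\|_*\ge(1-2\e)\sum_{i\in G_m}(\alpha_ic_i+\beta_is_i)S_i-o(S).
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma_m=\ell R/n$, $T=T_\sigma$ and $f=f^m$. Fix $x$, and let $I:=\{i\in G_m:x\in D_i\}$. Take $Y:=F^m(x+\sigma X)$ and a label $J\in I\cup\{*\}$ with $\Prob(J=i|X)=u_i(x+\sigma X)$. Coordinates of $Z$ that are not specified below are taken independent of everything else.

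Using the variables $Z_i$, $i\in I$, of Lemma \ref{race} with all $\gamma_i=1$, we obtain as in \eqref{gain} that
\begin{equation}\label{plain}
\sigma T\|\nabla F^m\|_*\ge(1-2\e)\sum_{i\in G_m}\alpha_i\lambda_ip_i\one_{D_i}.
\end{equation}
If $S>LS_0$, then $\sum_i\beta_is_iS_i\le2S_0=o(S)$. In this case the lemma follows from \eqref{plain} and \eqref{book1}.

Suppose now that $S\le LS_0$. By \eqref{mass} and \eqref{book1},
\[
\int f\le2V+2\sum_{k<m}\int q_k\le2V+\frac{4RS}{nL}\le6V .
\]
Let $D_0:=\{Tf\le\frac12e^{-(1-\e)\ell^2/2}\}$. Lemma \ref{dilute}, applied to $h=f/2$ and $w=V$ with $\e/2$ in place of $\e$, shows that
\begin{equation}\label{outside}
\int_{\R^n\setminus D_0}Tf=o(V).
\end{equation}

For $x\in D_0$ we make a better choice in Lemma \ref{race}, namely
\[
\gamma_i:=e^{-(1-\e)s_i^2\lambda_i^2/2}.
\]
We have $s_i\lambda_i\le t_i\lambda_i=\ell$, and $\sum_{i\in I}p_i\le2Tf$ by \eqref{inv}. Thus $\sum_{i\in I}\pi_i\le1$, as required. Furthermore,
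\[
\pi_i\le e^{-(1-\e)c_i^2\lambda_i^2/2},\qquad\min\{c_i\lambda_i,s_i\lambda_i\}\ge\ell/\sqrt2.
\]
Therefore \eqref{tails} and \eqref{race1} give
\[
\E[Z_iY_i]\ge(1-2\e)\alpha_ic_i\lambda_ip_i,\qquad i\in I.
\]
For $Y_0=f(x+\sigma X)$, we have
\[
\E[Y_0\one_{\{J=i\}}]=T(fu_i)\ge\beta_iT(u_i^2)\ge(1-\e)\beta_ip_i,\qquad
\frac{\E Y_0}{\Prob(J=*)}=o(1).
\]
Thus \eqref{race2} gives $\E[Z_0Y_0]\ge(1-2\e)\sum_{i\in I}\beta_is_i\lambda_ip_i$.

Outside $D_0$ we use \eqref{plain}, together with $c_i\le1$ and $\sum_{i\in G_m}\beta_is_i\lambda_ip_i\le\ell\,Tf$. We conclude that, at every point,
\[
\sigma T\|\nabla F^m\|_*\ge(1-2\e)\sum_{i\in G_m}(\alpha_ic_i+\beta_is_i)\lambda_ip_i\one_{D_i}-\ell\,(Tf)\one_{\R^n\setminus D_0}.
\]
Integrate and divide by $\sigma$. By \eqref{outside}, the last term contributes $o(nV/R)=o(S)$. The lemma now follows from \eqref{book1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
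Combine \eqref{start}, Lemma \ref{fine} for $k=1,\dots,m-1$, and Lemma \ref{top}. By \eqref{book1}, the error terms of Lemma \ref{fine} add up to at most $CS/\sqrt\ell$. By the same lemma, replacing $\int_{D_i}p_i$ by $v_i$ costs $o(S)$ in total.

For $i\in G_k$ with $k<m$, we have $c_i\le1$ and $s_i\le1/L$, so that $\alpha_i\ge\alpha_ic_i+\beta_is_i-2/L$. The discarded indices contribute at most $4\e S$ to the sum in the theorem. Hence
\[
\cP_a(E)\ge\sum_{i=1}^N(\alpha_ic_i+\beta_is_i)S_i-C\e S-o(S).
\]
Since $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{The Optimal Clusters}

We can now compare the two bounds. The weights will be chosen according to the sign of the error made by each bubble.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be $\delta$-optimal, so that $\cP(E)\le2S$. Denote the left side of \eqref{mainest} by $\Delta$. Choose $x_i,y_i\in\{-1,1\}$ such that
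\[
\Delta=\sum_i\Big(x_i\big(\sqrt2\,c_iS_i-\Per(E_i)\big)+y_i\big(\sqrt2\,s_iS_i-A_{i0}\big)\Big).
\]
For $0<\eta\le\frac12$, take $\alpha_i=1+\eta x_i$ and $\beta_i=1+\eta y_i$. For distinct $i,j\ge1$,
\[
|a_i-a_j|^2\le2+2\eta(x_i+x_j)+6\eta^2,\qquad|a_i-a_0|^2=2+2\eta(x_i+y_i)+2\eta^2 .
\]
Using $\sqrt{2z}\le1+z/2$, we obtain
\[
\sqrt2\,\cP_a(E)\le(2+3\eta^2)\cP(E)+\eta\sum_i\big(x_i\Per(E_i)+y_iA_{i0}\big).
\]
On the other hand, Theorem \ref{weighted} gives
\[
\sqrt2\,\cP_a(E)\ge\sqrt2\sum_i(c_i+s_i)S_i+\sqrt2\,\eta\sum_i(x_ic_i+y_is_i)S_i-o(S).
\]
Finally, Proposition \ref{upper} and the bound $I_n(v)\le S$ give
\[
2\cP(E)\le\sqrt2\sum_i(c_i+s_i)S_i+2\delta S+o(S).
\]
The error terms are uniform in the weights. Hence there is a positive sequence $\e_n\to0$, independent of $\eta$, such that
\[
\eta\Delta\le\big(2(\delta+\e_n)+6\eta^2\big)S.
\]
Choose $n_0$ so that $\e_n\le\frac14$ for $n\ge n_0$, and take $\eta=\sqrt{(\delta+\e_n)/3}\le\frac12$. Then $\Delta\le4\sqrt3\,\sqrt{\delta+\e_n}\,S$, which proves \eqref{mainest}.
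\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
Here $S_i=S/N$ and $t_i=N^{-1/n}$. Parts (i) and (ii) follow from \eqref{mainest} and Markov's inequality, since $\sqrt2\,c_i\ge1$. In part (iii) we have $s_i=t_i$, and so
\[
\Per(E_0)=\sum_iA_{i0}=\sqrt2\,S_0+o(S).
\]
It remains to note that $S=N^{1/n}S_0\le bS_0$.
\end{proof}

\section{Some Technical Proofs}

It remains to prove Lemma \ref{poisson} and Theorem \ref{gauss}. The two proofs are independent of each other and of Sections 5 and 6. Notation introduced in each subsection is local to it.

\subsection{Proof of Lemma \ref{poisson}}

\emph{Step 1.} It is enough to treat a fixed $t\in(0,1/\sqrt2)$. Indeed, the case $t=1$ is settled by a ball. Suppose that the lemma holds for a fixed value $t'$, and let $t\le t'$. Put $k:=\lceil(t'/t)^n\rceil$, and take $k$ disjoint copies of the cluster for $t'$, each of volume $W/k$. Their bubbles have volume at most $(t')^nW/k$, a number in $[w/2,w]$. The total area is at most
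\[
2^{1/n}(\varphi(t')+o(1))\,nW/r(w).
\]
Letting $t'$ range over finer and finer finite subsets of $(0,1/\sqrt2)\cup\{1\}$, we obtain the lemma uniformly in $t$.

\emph{Step 2.} Fix $t\in(0,1/\sqrt2)$ and $M>1$, and put $\kappa:=t/\sqrt{1-t^2}<1$. Take a uniform Poisson process on $\mathbb S^{n-1}$ whose mean number of points is $\Lambda:=nt^{-n}$. Let $\psi(\theta)$ be the normalized measure of a cap of angular radius $\theta$. For $\omega\in\mathbb S^{n-1}$, put $\xi(\omega):=\Lambda\psi(\theta(\omega))$, where $\theta(\omega)$ is the distance from $\omega$ to the nearest point of the process. We take $\theta(\omega)=\pi$ if there is no such point. Then $\Prob(\xi(\omega)>y)=e^{-y}$ for $y<\Lambda$.

With $h(y):=\max\{y,1/M\}^{-\kappa}$, consider the star-shaped set
\[
\big\{\rho\omega:\ \xi(\omega)<M,\ 0<\rho<h(\xi(\omega))^{1/n}\big\}.
\]
Divide it into bubbles by the cones over the spherical Voronoi cells. Each bubble lies over a cap of normalized measure $M/\Lambda$, so its volume is at most $\omega_nM^2/\Lambda$. The total volume $\mathcal V$ satisfies
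\[
\mathcal V\le M\omega_n,\qquad\E\mathcal V=\omega_nJ_M,\qquad J_M:=\int_0^Mh(y)e^{-y}dy .
\]

Since $\psi'$ is a constant multiple of $\sin^{n-2}\theta$, we have $\psi^{1/n}\to\sin\theta$ and $\psi'/(n\psi)\to\cot\theta$, locally uniformly on $(0,\pi/2)$. Hence, if $y=\Lambda\psi(\theta)\in[1/M,M]$, then $\sin\theta=t+o(1)$ and
\begin{equation}\label{cap}
\Lambda\psi'(\theta)=(1+o(1))\,ny/\kappa .
\end{equation}
For $y<1/M$, monotonicity gives $\Lambda\psi'(\theta)\le(1+o(1))\,n/(\kappa M)$.

\emph{Step 3.} The area has three parts. The first is the radial graph of $\varrho=h(\xi)^{1/n}$, whose area element is $\varrho^{n-1}\sqrt{1+|\nabla\log\varrho|^2}$. Here $\varrho=1+o(1)$, and $|\nabla\log\varrho|\le1+o(1)$ by \eqref{cap}. The expected area of the graph is therefore at most $n\omega_n(\sqrt2\,J_M+o(1))$.

The other two parts are cones over subsets of the sphere. Their areas are obtained by integrating $\varrho^{n-1}/(n-1)$ with respect to $\mathcal H^{n-2}$. By the Mecke formula \cite[Chapter 4]{LP}, the set $\{\xi=M\}$ has expected measure $n\omega_n\Lambda\psi'(\theta)e^{-M}$, where $\Lambda\psi(\theta)=M$. The cone over it thus has expected area $n\omega_n(M^{1-\kappa}e^{-M}/\kappa+o(1))$.

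For the Voronoi walls, fix $\omega$. Its distance to a uniform point has density $\psi'$. The gradient of this distance with respect to $\omega$ is a uniform unit tangent vector, independent of the distance. Two independent such vectors satisfy $\E|e-e'|\le\sqrt2$. Apply the Mecke formula for pairs, and the coarea formula to the difference of the two distances. For piecewise continuous $g\ge0$ supported in $[0,M]$, we get
\[
\E\int_{\rm walls}g(\xi)\,d\mathcal H^{n-2}
\le n\omega_n\,\frac{\sqrt2}2\int g(\Lambda\psi(\theta))\,e^{-\Lambda\psi(\theta)}\,(\Lambda\psi'(\theta))^2\,d\theta .
\]
By \eqref{cap} and the bound following it, the cones over the walls have expected area at most
\[
n\omega_n\Big(\frac1{\sqrt2\,\kappa}\Big[\int_{1/M}^My^{1-\kappa}e^{-y}dy+M^{\kappa-2}\Big]+o(1)\Big).
\]

\emph{Step 4.} As $M\to\infty$, we have $J_M\to\Gamma(1-\kappa)$, and the last bracket tends to $(1-\kappa)\Gamma(1-\kappa)$. Moreover,
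\[
\sqrt2+\frac{1-\kappa}{\sqrt2\,\kappa}=\frac{\varphi(t)}t .
\]
Given $\e>0$, we can therefore fix $M$ so that for all large $n$ the area $\cP$ satisfies
\[
\E\big[n(\varphi(t)/t+2\e)\mathcal V-\cP\big]\ge\e n\omega_nJ_M .
\]
Choose a realization for which the expression in brackets is at least its mean. Then $\cP\le n(\varphi(t)/t+2\e)\mathcal V$. Also, $\mathcal V/\omega_n$ is bounded above and below by positive constants independent of $n$. It follows that $r(\mathcal V)\to1$, and that for large $n$ every bubble has volume at most $\omega_nM^2t^n/n\le t^n\mathcal V$. Rescaling to volume $W$ proves the lemma, since $\e$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{gauss}}

Fix an integer $d\ge2$ and $\lambda>0$, and let $f(z):=\lambda\log\sum_{j=1}^de^{z_j/\lambda}$. The gradient $\pi=\nabla f$ is a probability vector. The form $\lambda D^2f$ is the covariance under $\pi$, which is positive definite on the quotient space $\mathbb V:=\R^d/\R(1,\dots,1)$. We begin with a Poincar\'e inequality of the type studied in \cite{Ra,CE}.

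\begin{lem}\label{poincare}
Let $a,U$ be $d\times d$ matrices, let $b\in\R^d$, and put $g_z:=D^2f(az+b)$. If $Z$ is standard Gaussian in $\R^d$, then
\[
\min_{c\in\mathbb V}\E\,g_Z(UZ+c,UZ+c)\le\sum_{j=1}^d\E\,g_Z(Ue_j,Ue_j).
\]
\end{lem}

\begin{proof}
Write $\langle\cdot,\cdot\rangle:=\lambda g_z$ for the covariance under $\pi=\nabla f(az+b)$. Let $\bar u$ denote a vector $u$ minus its $\pi$-mean, and put $\zeta_j:=ae_j/\lambda$. Products of vectors are taken coordinatewise.

We have $\partial_j\pi=\bar\zeta_j\pi$. Hence, for constant $u,u'\in\mathbb V$,
\[
\partial_j\langle u,u'\rangle=\langle\Gamma_ju,u'\rangle,\qquad
\Gamma_ju:=\bar\zeta_j\bar u,\qquad
(\partial_k\Gamma_j)u=-\langle\zeta_k,\zeta_j\rangle u-\langle\zeta_k,u\rangle\zeta_j .
\]
Consider the Hilbert space of $\mathbb V$-valued functions with norm $\|h\|^2=\E\langle h(Z),h(Z)\rangle$. The formal adjoint of $\partial_j$ is $-D_j$, where $D_j:=\partial_j+\Gamma_j-z_j$. Put $\cL:=\sum_jD_j\partial_j$.

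Let $\eta\in C_c^\infty$, and write $\eta_j=\partial_j\eta$. Integration by parts and the commutator identity $[\partial_k,D_j]=\partial_k\Gamma_j-\delta_{jk}$ give
\[
\|\cL\eta\|^2=\|\nabla^2\eta\|^2+\|\nabla\eta\|^2
+\E\sum_{j,k}\big(\langle\zeta_j,\zeta_k\rangle\langle\eta_j,\eta_k\rangle+\langle\zeta_k,\eta_j\rangle\langle\zeta_j,\eta_k\rangle\big).
\]
The last sum equals $\frac12|\sum_j(\zeta_j\otimes\eta_j+\eta_j\otimes\zeta_j)|^2$, in the tensor norm induced by $\langle\cdot,\cdot\rangle$. Thus $\|\nabla\eta\|\le\|\cL\eta\|$.

Suppose that $u$ is orthogonal to $\cL C_c^\infty$. Then $\cL u=0$, and $u$ is smooth because the principal part of $\cL$ is the Laplacian. Testing with $\chi^2u$, where $\chi$ is a cutoff function, gives $\|\chi\nabla u\|\le2\|\nabla\chi\|_\infty\|u\|$. Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, we see that $u$ is constant. So $\cL C_c^\infty$ is dense in the orthogonal complement of the constants.

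Choose $c$ so that $h(z):=Uz+c$ lies in this complement. For all $\eta\in C_c^\infty$,
\[
|\E\langle h,\cL\eta\rangle|\le\|\nabla h\|\,\|\nabla\eta\|\le\|\nabla h\|\,\|\cL\eta\|.
\]
By density, $\|h\|\le\|\nabla h\|$, which is the assertion.
\end{proof}

For a positive semidefinite matrix $\Sigma$ and a probability vector $p$ with positive entries, define
\[
w(\Sigma,p):=\min_{b\in\mathbb V}\big\{\E f(G+b)-p\cdot b\big\},\qquad G\sim N(0,\Sigma).
\]
The function being minimized is strictly convex and coercive on $\mathbb V$. Thus $w$ is continuous in $\Sigma$, and it is smooth in $(\Sigma,p)$ where $\Sigma$ is positive definite. Put $B:=\E D^2f(G+b)$, evaluated at the minimizer. Then
\begin{equation}\label{wprop}
D_\Sigma w=\tfrac12B,\qquad D_p^2w=-B^{-1},\qquad w\le\tr(B\Sigma)+\lambda\log d,
\end{equation}
where $B^{-1}$ acts on vectors whose coordinates add up to zero. The first two formulas follow by differentiation, using the optimality condition $\E\nabla f(G+b)=p$. For the third, use
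\[
f(z)=\pi\cdot z-\lambda\sum_j\pi_j\log\pi_j
\]
together with the Gaussian integration by parts formula $\E[\nabla f(G+b)\cdot G]=\tr(B\Sigma)$.

\begin{lem}\label{concave}
The function $\Sigma\mapsto w(\Sigma,p)$ is concave.
\end{lem}

\begin{proof}
By continuity we may assume that $\Sigma$ is positive definite. Let $H$ be symmetric, and put $\Psi(s,b):=\E f(G_s+b)$ with $G_s\sim N(0,\Sigma+sH)$. At $s=0$ and at the minimizing $b$,
\[
\frac{d^2}{ds^2}w(\Sigma+sH,p)=\min_{c\in\mathbb V}\big\{\partial_s^2\Psi+2c\cdot\partial_s\nabla_b\Psi+c\cdot Bc\big\}.
\]
Take $a=\Sigma^{1/2}$ and $U=\frac12Ha^{-1}$ in Lemma \ref{poincare}. The derivative $\partial_s$ acts on $f$ as $\frac12\sum_{j,k}H_{jk}\partial_j\partial_k$, and $Ua^T=\frac12H$. Integrating by parts once and twice, respectively, we find
\[
\E[g_ZUZ]=\partial_s\nabla_b\Psi,\qquad
\E\,g_Z(UZ,UZ)=\partial_s^2\Psi+\sum_j\E\,g_Z(Ue_j,Ue_j).
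\]
The second derivative is therefore
\[
\min_c\E\,g_Z(UZ+c,UZ+c)-\sum_j\E\,g_Z(Ue_j,Ue_j),
\]
which is nonpositive by Lemma \ref{poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
For a square integrable random vector $Y$ in $\R^k$, let $\mathcal M(Y)$ be the supremum of $\E\langle Z,Y\rangle$ over all couplings of $Y$ with a standard Gaussian vector $Z$. This quantity is invariant under translations of $Y$, and
\[
|\mathcal M(Y)-\mathcal M(Y')|\le\sqrt k\,\|Y-Y'\|_{L^2}.
\]
For a matrix $A$ we also have $\mathcal M(AX)\le\|A\|_*$, because $\|\E[ZX^T]\|_{\rm op}\le1$ in any coupling. Put $W_\sigma(x):=\mathcal M(F(x+\sigma X))$. Taylor's formula gives $W_\rho\le\rho\|\nabla F\|_*+O(\rho^2)$ as $\rho\to0$, uniformly in $x$. It therefore suffices to prove that
\begin{equation}\label{mono}
\frac{W_\sigma}\sigma\le T_{\sqrt{\sigma^2-\rho^2}}\,\frac{W_\rho}\rho,\qquad0<\rho<\sigma .
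\end{equation}

Inequality \eqref{mono} makes sense for bounded measurable $F$, and it is preserved under uniform limits. We may thus assume that $F=\sum_{j=1}^dy_j\one_{\Omega_j}$, where $d\ge2$ and the sets $\Omega_j$ have positive measure and partition $\R^n$. The vector $p(t,x):=(T_{\sqrt t}\one_{\Omega_j}(x))_j$ solves $\partial_tp=\frac12\Delta p$.

Let $\Sigma:=(y_i\cdot y_j)_{i,j}+\lambda^2\mathrm{Id}$. By Kantorovich duality,
\[
W_{\sqrt t}=\inf_b\big\{\E\max_j(y_j\cdot Z+b_j)-p\cdot b\big\}.
\]
Since $0\le f(z)-\max_jz_j\le\lambda\log d$, it follows that $w(\Sigma,p(t,x))\to W_{\sqrt t}(x)$ uniformly as $\lambda\to0$.

Fix $(t,x)$, and let $J$ be the index with $x+\sqrt tX\in\Omega_J$. Then $J$ has law $p$, and the $d\times n$ matrix $m:=\sqrt t\,\nabla p$ equals $\E[e_J\otimes X]$. Choose a $d\times n$ matrix $c$ with $Bc=m$, and put
\[
D:=\tr(c^Tm)=\tr(Bcc^T).
\]
We have $D=\E(cX)_J\le\E f(cX+b)-p\cdot b$ for every $b$. By Lemma \ref{concave} and \eqref{wprop},
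\[
D\le w(cc^T,p)\le w(\Sigma,p)+\tfrac12D-\tfrac12\tr(B\Sigma).
\]
Using the last part of \eqref{wprop}, we conclude that $D\le u$, where
\[
u(t,x):=w(\Sigma,p(t,x))+\lambda\log d.
\]

The formula for $D_p^2w$ now gives
\[
\big(\partial_t-\tfrac12\Delta\big)u=\frac D{2t}\le\frac u{2t}.
\]
Thus $u/\sqrt t$ is a bounded subsolution of the heat equation on $[\rho^2,\sigma^2]\times\R^n$. Applying the maximum principle and letting $\lambda\to0$, we obtain \eqref{mono}.
\end{proof}

\end{document}
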